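\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Leb}{Leb}

\title{A Furstenberg theorem for products of circles}
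\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{quote}\small
\noindent\textbf{Abstract.} Let $(p,q)$ and $(p',q')$ be distinct pairs of coprime integers greater than $1$. The points $(p^aq^bx,\,p'^aq'^by)$ are dense in the two-dimensional torus for all irrational $x$ and $y$. More precisely, a proper closed set invariant under $\diag(p,p')$ and $\diag(q,q')$ lies in finitely many rational horizontal and vertical circles. This settles the orbit closure problem of Meiri and Peres for non-scalar pairs in dimension two. If $s$ runs through the semigroup generated by $k\ge2$ pairwise coprime integers, the points $(sx_1,s^2x_2,\dots,s^\ell x_\ell)$ are dense for all irrational $x_1,\dots,x_\ell$ if and only if $\ell\le k$. The proof studies the simplices of exponents on which a coordinate is close to zero. For two generators, it plays an upper bound against a lower bound for the number of exceptional points along their edges.
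\end{quote}

\section{Introduction}

Let $\T=\R/\Z$, and let $\N$ include $0$. A set $E\subseteq\T$ is \emph{invariant} under an integer $p\ge2$ if $pE\subseteq E$. A single integer has many closed invariant sets, such as the middle-third Cantor set for $p=3$. A second integer removes all such examples.

\begin{theorem*}[Furstenberg, 1967 \cite{Fur}]
Let $p,q\ge2$ be multiplicatively independent integers. A proper closed subset of $\T$ invariant under $p$ and $q$ is a finite set of rational points. In particular, $\{p^aq^bx:a,b\in\N\}$ is dense in $\T$ for every irrational $x$.
\end{theorem*}

Suppose now that two such systems are driven by the same exponents. Given irrational $x$ and $y$, can one choose $a$ and $b$ so that $2^a3^bx$ and $5^a7^by$ both fall in prescribed arcs?

\subsection{From one circle to several}
Berend \cite{Ber} extended Furstenberg's theorem to commuting toral endomorphisms under an irreducibility condition, which excludes products. Meiri and Peres \cite{MP} considered two diagonal endomorphisms whose corresponding eigenvalues are coprime, and proved that closed invariant sets have integer Hausdorff dimension. Their Question~5.2, in the form given to it by Maucourant \cite[\S1.3]{Mau}, asks whether a proper closed invariant set must lie in a finite union of rational affine subtori.

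The known answers concern scalar matrices. Maucourant showed that the answer is negative for $k$ integers acting on $\T^{2k}$. Yu \cite{Yu} showed that the orbit of a point of $\T^2$ under $2$, $3$ and $5$ is dense unless the point lies on a rational line. This had been announced by Lindenstrauss and Wang \cite{LW}, who proved the analogous result for the square of a Cartan action of rank at least three, and found non-homogeneous orbit closures in rank two. In both proofs the third generator is essential: when one direction is frozen, an action of rank two remains.

For non-scalar matrices, Kra \cite{Kra} proved that the \emph{sums} $\sum_ip_i^aq_i^bx_i$ are dense in $\T$ when the $(p_i,q_i)$ are distinct multiplicatively independent pairs and some $x_i$ is irrational; see \cite{GK} for algebraic multipliers. Frantzikinakis, Host and Kra \cite{FHK} showed that an infinite closed set invariant under $(s,s^2,\dots,s^\ell)$, for $s$ in a non-lacunary semigroup, contains a circle parallel to a coordinate axis. One such circle is enough for the density of sums, but it does not decide whether the orbit itself is dense. Nor does the rigidity of joinings of Haar measures \cite{EL}, since an individual orbit may spend almost all its time near the coordinate axes. To our knowledge, density for all irrational $x,y$ was not known for any pair of diagonal matrices.

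\subsection{The main theorem}
We prove two statements, which are the two cases of Theorem~\ref{thm:main} together with Proposition~\ref{prop:sharp}.

\begin{thmA}
Let $p,q,p',q'\ge2$ be integers with $\gcd(p,q)=\gcd(p',q')=1$ and $(p,q)\ne(p',q')$. For every proper closed set $Z\subset\T^2$ invariant under $\diag(p,p')$ and $\diag(q,q')$, there is an integer $M\ge1$ such that
\[
 Z\subseteq\{(x,y):Mx=0\text{ or }My=0\}.
\]
In particular, $\{(p^aq^bx,\,p'^aq'^by):a,b\in\N\}$ is dense in $\T^2$ if and only if $x$ and $y$ are irrational.
\end{thmA}

No Diophantine condition is imposed, and $x$ and $y$ may be equal. With more generators, more circles can be handled, and for monomials we determine exactly how many.

\begin{thmB}
Let $\Sigma$ be the multiplicative semigroup generated by $k\ge2$ pairwise coprime integers greater than $1$, and let $f_1,\dots,f_\ell$ be distinct positive integers. The set $\{(s^{f_1}x_1,\dots,s^{f_\ell}x_\ell):s\in\Sigma\}$ is dense in $\T^\ell$ for all irrational $x_1,\dots,x_\ell$ if and only if $\ell\le k$.
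\end{thmB}

Three obstructions delimit these statements. If the two pairs are equal, the diagonal is invariant. If neither pair is coprime, Theorem~A fails, even when the theorems of Furstenberg and Kra apply. Finally, it fails for three circles, whatever the three pairs.

\subsection{Idea of the proof}
We regard an orbit as an array indexed by the exponents. The exponents at which one coordinate is close to $0$ form disjoint simplices, which we call \emph{cells}. The main task is to show that, in a non-dense orbit, each large coordinate face of a cell is covered by cells of the other coordinates. A covering argument then places every large cell inside a larger one of another coordinate. Repeating this, we return to the first coordinate with two overlapping cells, which is impossible.

\emph{Three or more generators.} A face carries an action with one generator fewer, and we use induction. This way of spending a generator comes from \cite{LW,Yu}.

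\emph{Two generators.} A face is now an edge, and the action along it has no rigidity. Call a point just outside an edge a \emph{defect} if the other coordinate is not close to $0$ there. A path-counting argument shows that $G$ consecutive points contain $O(G^{1-c})$ defects. Applied to the edges \emph{perpendicular} to the given one, this bound improves itself to $\exp((\log G)^{1/3})$. Applied to the edges \emph{parallel} to it, the improved bound shows that defects are nowhere very isolated, so that one defect forces $\exp(c'(\log G)^{2/3})$ of them. An infinite edge therefore has none.

\emph{What is quoted.} Apart from textbook facts, we use Furstenberg's theorem and the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}. The passage to fibres over periodic rational points is as in \cite{Kra,FHK}. The distribution of the powers of $p$ modulo powers of $q$ is classical \cite{Kor}, and was used for rigidity by Host \cite{Host}. The path count is a Peierls argument, and the examples of \S\ref{ssec:sharp} modify those of Maucourant.

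\begin{example}
Take $(p,q)=(2,3)$ and $(p',q')=(4,9)$. For every irrational $x$, the points $(sx,s^2x)$ with $s=2^a3^b$ are dense in $\T^2$. A typical cell of the first coordinate arises from $x=\frac16+\eta$ with $\eta>0$ tiny: the point $sx$ is close to $0$ on the triangle where $a\ge1$, $b\ge1$ and $2^a3^b\eta$ is small.
\end{example}

\noindent\emph{Organisation of the paper.} Section~\ref{sec:cells} introduces arrays and cells. Section~\ref{sec:steps} studies infinite faces and treats three or more generators, and Section~\ref{sec:two} treats two generators. Section~\ref{sec:main} completes the proof and constructs the counterexamples. Section~\ref{sec:further} contains corollaries and questions.

\section{Arrays and cells}\label{sec:cells}

\subsection{Systems}
A \emph{system} is a matrix of integers $p_{ij}\ge2$, with $\ell\ge1$ rows and $k\ge2$ columns, such that the entries of each row are pairwise coprime. Let $e_1,\dots,e_k$ be the standard basis of $\Z^k$, and let $\one$ be their sum. Inequalities between vectors are read coordinatewise, and distances are taken in the supremum norm. For $n\in\R^k$, put
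\[
 u_i(n)=\prod_jp_{ij}^{\,n_j},\qquad \Pi_i=u_i(\one),\qquad A^n=\diag(u_1(n),\dots,u_\ell(n)).
\]
A set $Z\subseteq\T^\ell$ is \emph{invariant} if $A^nZ\subseteq Z$ for all $n\in\N^k$.

\begin{definition}
A system is \emph{rigid} if, for every proper closed invariant set $Z$, there is an $M\ge1$ such that every point of $Z$ has a coordinate annihilated by $M$. It is \emph{admissible} if $\ell\le k$ and one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)},nosep]
\item $k=2$ and the rows are distinct;
\item $p_{ij}=p_j^{f_i}$, with integers $p_j$ and distinct positive integers $f_i$.
\end{enumerate}
\end{definition}

By Furstenberg's theorem, a system with one row is rigid. Admissibility is preserved when rows are deleted or all entries are raised to the same power.

\subsection{Arrays}\label{ssec:arrays}
An \emph{array} for the $i$-th row is a family $x=(x_n)_{n\in\Z^k}$ in $\T$ with $x_{n+e_j}=p_{ij}x_n$. The arrays form a compact group $X_i$, the dual of $\Z[1/\Pi_i]$. Each evaluation $x\mapsto x_n$ is onto $\T$ and sends Haar measure to Lebesgue measure. The sets $\{x:x_{-n}\in U\}$, with $n\in\N^k$ and $U$ an open arc, form a basis of the topology. The group $\Z^k$ acts by shifts, and the shift by each $e_j$ is ergodic.

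Suppose that an integer $M$ annihilates $x$ on a line parallel to $e_j$. The values on that line lie in $p_{ij}^t(M^{-1}\Z/\Z)$ for every $t$. They are therefore periodic, and have a common order prime to $p_{ij}$. In particular, torsion arrays are periodic, and only finitely many are annihilated by a given integer.

For a closed invariant set $Z$, let $\widehat Z$ be the set of $z=(z^1,\dots,z^\ell)\in\prod_iX_i$ with $z_n\in Z$ for all $n\in\Z^k$. It is compact and invariant under shifts.

\begin{lemma}[Rescaling]\label{lem:rescale}
Let $Z$ be proper, closed and invariant, and let $\Delta$ be a diagonal matrix with positive integer diagonal entries. Then $\Delta Z$ is proper, closed and invariant, and $\widehat{\Delta Z}=\Delta\widehat Z$.
\end{lemma}
\begin{proof}
As $A^{\one}$ is expanding, $Z$ has empty interior. So does $\Delta Z$, since $\Delta$ is a finite covering map. Clearly $\Delta\widehat Z\subseteq\widehat{\Delta Z}$. Given $z'\in\widehat{\Delta Z}$ and $t\in\N$, choose $z\in\prod_iX_i$ with $z_{-t\one}\in Z$ and $\Delta z_{-t\one}=z'_{-t\one}$. A limit point as $t\to\infty$ lies in $\widehat Z$ and is mapped to $z'$.
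\end{proof}

\subsection{The shape of a cell}
Fix $\delta=1/(4\max_i\Pi_i)$. An array $x$ is \emph{small} at $n$ if $\norm{x_n}<\delta$, where $\norm\cdot$ is the distance to $0$ in $\T$. Two lattice points are \emph{adjacent} if their distance is $1$. A \emph{cell} of $x$ is a connected component of the set of points where $x$ is small.

\begin{lemma}[Cells]\label{lem:cell}
For every cell $P$ of $x\in X_i$, there are $\theta\in\R$ and a \emph{corner} $c\in(\Z\cup\{-\infty\})^k$ such that
\[
 P=\{n\in\Z^k:n\ge c,\ u_i(n)|\theta|<\delta\},
\]
and such that $x_n\equiv u_i(n)\theta\pmod1$ if and only if $n\ge c$. The array $x$ has at most one cell with $\theta=0$ and, for each $j$, at most one with $c_j=-\infty$. All its other cells are bounded.
\end{lemma}
\begin{proof}
For $n\in P$, write $x_n\equiv u_i(n)\theta_n$ with $u_i(n)|\theta_n|<\delta$. Let $n,n'\in P$ be adjacent and put $m=\max(n,n')$. Both $u_i(m)\theta_n$ and $u_i(m)\theta_{n'}$ represent $x_m$ and have absolute value less than $1/4$. Hence $\theta_n$ has a constant value $\theta$ on $P$.

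The set $E=\{n:x_n\equiv u_i(n)\theta\}$ is stable under addition of $\N^k$. If $n,n'\in E$ and $m=\min(n,n')$, then $x_m-u_i(m)\theta$ is annihilated by the coprime integers $u_i(n-m)$ and $u_i(n'-m)$, so $m\in E$. Thus $E=\{n\ge c\}$, where $c_j=\inf_{n\in E}n_j$. The displayed set contains $P$, and $x$ is small on it. It is connected, because any two of its points are joined within it to their minimum. It therefore equals $P$.

Finally, two such sets with $\theta=0$ intersect, as do two with $c_j=-\infty$.
\end{proof}

Since $\log u_i$ is linear, a cell is the set of lattice points of a convex set. We fix an integer $\nu$ with $2^\nu\ge p_{ij}$ for all $i,j$. For a cell $P$ and $t\in\N$, we then have
\begin{equation}\label{eq:fat}
 n\in P\ \text{ and }\ n+\nu te_j\in P\quad\Longrightarrow\quad n+te_{j'}\in P.
\end{equation}

\subsection{Reduction to arrays}

\begin{lemma}[Covering]\label{lem:kkm}
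Let $\Omega\subset\R^d$ be a $d$-dimensional simplex, and colour the lattice points within distance $1/2$ of $\Omega$ with at most $d$ colours. Some connected monochromatic set comes within distance $1/2$ of every facet of $\Omega$.
\end{lemma}
\begin{proof}
Replace each monochromatic component by the union of the closed unit cubes centred at its points. These closed sets cover $\Omega$, and no point lies in more than $d$ of them. Suppose that each misses a facet, and assign it to the opposite vertex. Every face of $\Omega$ is then covered by the sets assigned to its vertices. The Knaster--Kuratowski--Mazurkiewicz lemma states that, in this situation, some point lies in a set assigned to each of the $d+1$ vertices. This is a contradiction.
\end{proof}

\begin{proposition}[Reduction]\label{prop:reduction}
A system with $\ell\le k$ is rigid if and only if, for every proper closed invariant set $Z$, there is an $M\ge1$ such that every $z\in\widehat Z$ satisfies $Mz^i=0$ for some $i$.
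\end{proposition}
\begin{proof}
If the system is rigid, some $i$ satisfies $Mz^i_{-t\one}=0$ for infinitely many $t\in\N$, and then $Mz^i=0$.

Conversely, assume the condition on $\widehat Z$. There is an $R\in\N$ such that, for $w\in Z$ and $n\ge R\one$, some coordinate of $MA^nw$ has norm less than $\delta$. Otherwise a limit of arrays with $z_{-n}=w$ would give an element $z\in\widehat Z$ for which no coordinate of $Mz$ is small at $0$.

Fix $w\in Z$, and choose arrays $x^i$ whose values at $0$ are the coordinates of $MA^{R\one}w$. Colour each $n\in\N^k$ by an index $i$ such that $x^i$ is small at $n$. Apply Lemma~\ref{lem:kkm} to the simplex $\{t\ge0:\sum_jt_j\le T\}$. It gives a cell of some $x^i$ with corner $c\le0$, containing a point $n\ge0$ with $\sum_jn_j\ge T-k$. Hence $\norm{x^i_0}\le|\theta|<2^{k-T}$. As $T$ is arbitrary, some $x^i_0$ vanishes. Thus $M\prod_i\Pi_i^R$ annihilates a coordinate of $w$.
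\end{proof}

\section{Steps and faces}\label{sec:steps}

Throughout this section the system is admissible. The following property is the goal of this section and the next.

\begin{definition}
A closed invariant set $Z$ has the \emph{face property} if, whenever a coordinate of $z\in\widehat Z$ vanishes on a half-space $\{n_j\ge t\}$, some coordinate of $z$ vanishes identically.
\end{definition}

An array $x\in X_i$ is a \emph{$j$-step} if it is not torsion, but on each hyperplane $\{n_j=t\}$ it is annihilated by some positive integer. A non-zero array vanishing on $\{n_j\ge t\}$ is an example, since it is not periodic. By \S\ref{ssec:arrays}, the values of a $j$-step on such a hyperplane have a common order, prime to $p_{ij'}$ for $j'\ne j$. The order of $x_{-se_j}$ therefore tends to infinity with $s$. It divides $p_{ij}^s$ times the order of $x_0$.

\subsection{Independence of steps}

\begin{lemma}\label{lem:integral}
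Let $\varpi$ be a prime, and let $\psi$ be a character of $\Q_\varpi$ with kernel $\Z_\varpi$. Let $\alpha_1,\dots,\alpha_t>1$ be distinct integers congruent to $1$ modulo $\varpi^2$. For $B\in\Q_\varpi^t$, the integral $\int_{\Z_\varpi}\psi\bigl(\sum_iB_i\alpha_i^a\bigr)\,da$ tends to $0$ as $\max_i|B_i|\to\infty$.
\end{lemma}
\begin{proof}
Write $B=\lambda b$ with $\max_i|b_i|=1$, and put $g_b(a)=\sum_ib_i\alpha_i^a$. By compactness, it suffices to consider sequences with $b\to b^0$ and $|\lambda|\to\infty$. The derivative $g_{b^0}'(a)=\sum_ib_i^0(\log\alpha_i)\alpha_i^a$ is a convergent power series on $\Z_\varpi$. It is non-zero by Vandermonde's determinant, so it has finitely many zeros. Remove balls of arbitrarily small total measure around them. On the remaining set, $|g_b'|\ge\eta$ for some $\eta>0$ and all $b$ close to $b^0$.

The exponential series gives $|g_b(a+h)-g_b(a)-g_b'(a)h|\le|h|^2$. For large $|\lambda|$, partition the remaining set into balls of radius $\varrho$, the largest power of $\varpi$ with $\varrho^2|\lambda|\le1$. On the ball about $a$, the integrand is a constant multiple of $h\mapsto\psi(\lambda g_b'(a)h)$. Its integral vanishes as soon as $|\lambda|\eta\varrho>1$.
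\end{proof}

\begin{proposition}[Independence]\label{prop:indep}
Let $z^i\in X_i$ be a $j$-step for each $i$ in a set $J$ of rows. For all $N\ge1$ and $s_0\ge0$, the points $(z^i_n)_{i\in J}$ with $n\in N\Z^k$ and $n_j\le-s_0$ are dense in $\T^J$.
\end{proposition}
\begin{proof}
Fix $j'\ne j$, and put $\xi_i(s)=z^i_{-se_j}$ and $\alpha_i=p_{ij'}^N$. The order of $\xi_i(s)$ is prime to $\alpha_i$, and only finitely many primes $\varpi$ divide these orders. Replacing $N$ by a multiple, we may assume, for each such $\varpi$, that $\alpha_i\equiv1\pmod{\varpi^2}$ whenever $\varpi\nmid\alpha_i$. For $s\ge s_0$ divisible by $N$, the periodic sequence $(\alpha_i^a\xi_i(s))_{i\in J}$, $a\in\N$, consists of points of the required form.

Let $m\in\Z^J\setminus\{0\}$. Collecting equal values of $\alpha_i$, write
\[
 \sum_im_i\alpha_i^a\xi_i(s)=\sum_\alpha\alpha^aw_\alpha(s).
\]
Let $\Phi(s)$ be the mean over $a$ of the image of this sum under the standard character of $\T$. By Weyl's criterion, it is enough to show that $\Phi(s)\to0$ in Ces\`aro mean along the multiples of $N$.

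The $\varpi$-primary part of the sum has period a power of $\varpi$. By the Chinese remainder theorem, $\Phi(s)$ is thus a product of integrals as in Lemma~\ref{lem:integral}. Hence $|\Phi(s)|$ is as small as we wish once some $w_\alpha(s)$ has sufficiently large order. If the $\alpha_i$ are distinct, or if only one $m_i$ is non-zero, this happens for all large $s$.

In the remaining case the system is of type (I), $p_{1j}\ne p_{2j}$, and there is a single coefficient $w(s)=m_1\xi_1(s)+m_2\xi_2(s)$, with $m_1\ne0$. For fixed $h\ge1$, the order of
\[
 p_{2j}^h\,w(s+h)-w(s)=m_1(p_{2j}^h-p_{1j}^h)\,\xi_1(s+h)
\]
tends to infinity with $s$. So the integers $s$ for which the order of $w(s)$ is below a given bound have gaps tending to infinity, and form a set of density zero.
\end{proof}

\subsection{Three or more generators}\label{ssec:three}
Let $\ell\ge2$, assume that admissible systems with fewer than $\ell$ rows are rigid, and let $Z$ be proper, closed and invariant. Let $Z_i\subset\T^{\ell-1}$ be the set of points over which $Z$ contains the whole circle in the $i$-th direction. It is proper, closed and invariant for the system without its $i$-th row. We can therefore fix $M\ge1$ such that
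\begin{equation}\label{eq:M}
 \text{every point of every $Z_i$ has a coordinate annihilated by $M$.}
\end{equation}

\begin{proposition}\label{prop:facethree}
If $k\ge3$, then $MZ$ has the face property.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:rescale}, it suffices to show that if $z\in\widehat Z$ and $z^i$ is a $j$-step, then $M$ annihilates a coordinate of $z$. Partition the rows into the set $I$ of torsion coordinates, the set $J\ni i$ of $j$-steps, and the remaining set $K$. Choose $N$ so that $z^I$ is periodic under $N\Z^k$. Choose $s_0$ so that no coordinate in $K$ is annihilated by a positive integer on a hyperplane $\{n_j=-s\}$ with $s\ge s_0$.

Let $n\in N\Z^k$ with $n_j\le-s_0$. On the hyperplane through $n$, the array $z^{I\cup J}$ has some period $N'$ in each direction. The fibre
\[
 F=\{w\in\T^K:(z_n^{I\cup J},w)\in Z\}
\]
is then invariant for the system $(p_{i'j'}^{N'})_{i'\in K,\,j'\ne j}$. If $K\ne\varnothing$, this system is admissible, since $|K|\le\ell-1\le k-1$, and hence rigid. The restriction of $z^K$ to the points $n+N'm$ with $m_j=0$ is an element of $\widehat F$ without a torsion coordinate. By Proposition~\ref{prop:reduction}, $F=\T^K$.

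Proposition~\ref{prop:indep} now gives $\{z^I_0\}\times\T^{J\cup K}\subseteq Z$. In particular $I\ne\varnothing$. Applying \eqref{eq:M} to a point whose coordinates outside $I$ are irrational, we see that $M$ annihilates a coordinate of $z_0^I$. The same holds for every shift of $z$, and so for $z^I_{-t\one}$ with $t$ arbitrarily large. The result follows.
\end{proof}

\section{Two generators}\label{sec:two}

Throughout this section, $k=\ell=2$ and the rows $(p,q)$ and $(p',q')$ are distinct. We write $n=(a,b)$, with $a$ horizontal and $b$ vertical, and put $u=u_1$ and $X=X_1$. The set $Z$ is proper, closed and invariant, and $y$ \emph{lies over} $x$ if $(x,y)\in\widehat Z$. Constants may depend on the system and on $Z$. Each statement has counterparts obtained by exchanging the two coordinates or the two directions.

\subsection{Typical fibres}
A long edge of a cell of $y$ imposes many conditions on the digits of $x$.

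\begin{lemma}[Cost of an edge]\label{lem:edge}
Suppose that there is an element of $X$ over which no non-zero array lies. There are $n_0\in\N^2$ and sets $B_d\subseteq\T$, for $d\ge1$, with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\sum_d\Leb(B_d)<\infty$, and $B_d$ is a union of disjoint half-open arcs of equal length at least $2^{-d}$.
\item If $y$ lies over $x$, is small at $(a,0)$ for $-d<a\le0$, and is not small at $(-d,0)$, then $x_{(-d,0)-n_0}\in B_d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set of $x$ over which some $y$ is not small at $0$ is closed and is not all of $X$. By shift invariance, there are $n_0\in\N^2$ and an open arc $U$ such that $y$ is small at $n$ whenever $x_{n-n_0}\in U$. Choose a word $\omega$ such that $U$ contains every number whose base-$q$ expansion begins with $\omega$. Put $m=\lfloor d/\nu\rfloor$, and let $B_d$ be the set of numbers whose first $m$ digits do not contain $\omega$. Its measure decreases exponentially in $d$, and $q^m\le2^d$. This proves (i).

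In (ii), the cell of $y$ containing $0$ has $c_1=1-d$. By \eqref{eq:fat}, it contains $(1-d,b)$ for $0\le b<m$. The adjacent points $(-d,b)$ are outside the cell, so $y$ is not small at them. Hence $q^bx_{(-d,0)-n_0}\notin U$ for $0\le b<m$.
\end{proof}

Let $M$ satisfy \eqref{eq:M}; it exists by Furstenberg's theorem.

\begin{proposition}[Typical fibres]\label{prop:typical}
For almost every $x\in X$, every $y$ over $x$ satisfies $My=0$.
\end{proposition}
\begin{proof}
\emph{1. A periodic fibre.} Choose $\xi\in\T$ of finite order prime to $pq$ with $\{\xi\}\times\T\not\subseteq Z$, and let $\zeta\in X$ be the torsion array with $\zeta_0=\xi$. The fibre of $Z$ over $\xi$ is invariant under positive powers of $p'$ and $q'$. By Furstenberg's theorem, some $M_0\ge1$ annihilates it, and hence annihilates every $y$ over $\zeta$. In Steps 2 and 3 we work with $\diag(1,M_0)Z$ in place of $Z$ (Lemma~\ref{lem:rescale}). No non-zero array then lies over a shift of $\zeta$, and Lemma~\ref{lem:edge} applies.

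\emph{2. Fibres over steps.} Let $H\subset X$ be the compact group of arrays vanishing on $\{a\ge0\}$. For $d\ge0$, evaluation at $(-d,b)$ maps $H$ onto the subgroup of $\T$ of order $p^d$. The set $H^*=\{h\in H:h_{(-1,0)}\ne0\}$ is compact and has measure at least $1/2$ in $H$.

Let $y$ lie over $\zeta+h$, with $h\in H^*$. As $a\to+\infty$, the shifts of $\zeta+h$ by $(a,b)$ approach the finite orbit of $\zeta$, uniformly in $b$. So $y$ is small on some half-plane $\{a\ge a_0\}$, and vanishes there by Lemma~\ref{lem:cell}. If $y\ne0$, both $\zeta+h$ and $y$ are $1$-steps, and their joint values are dense in $\T^2$ by Proposition~\ref{prop:indep}. Hence $y=0$.

\emph{3. A set of positive measure.} Let $\mathcal A$ be the Borel set of $x$ such that every $y$ over $x$ is small at $(a,0)$ for all $a\le0$. Choose $d_0$ with $\sum_{d>d_0}\Leb(B_d)\le1/8$. By Step 2 and compactness, $\zeta$ has a neighbourhood $O$ such that every $y$ over an element of $O+H^*$ is small at $(a,0)$ for $-d_0\le a\le0$.

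Fix $x\in O$ and choose $h\in H$ at random. The value of $x+h$ at $(-d,0)-n_0$ is uniform on a coset of a finite subgroup of order at least $2^d$. It lies in $B_d$ with probability at most $2\Leb(B_d)$. By Lemma~\ref{lem:edge}\,(ii), $x+h\in\mathcal A$ with probability at least $1/2-1/4$. By Fubini's theorem, $\mathcal A$ has positive measure.

By ergodicity, for almost every $x$, the shift of $x$ by $(0,b)$ lies in $\mathcal A$ for a set of $b$ unbounded above and below. If $y$ lies over such an $x$, the corresponding half-rows belong to the unique cell of $y$ with $c_1=-\infty$. This cell has $\theta=0$ and $c_2=-\infty$, so $y=0$.

\emph{4. The order.} Return to the original $Z$. For almost every $x$, all the values $x_n$ are irrational and every $y$ over $x$ is torsion, hence periodic. Applying Furstenberg's theorem along a lattice of periods of $y$ gives $\T\times\{y_n\}\subseteq Z$ for each $n$. Thus $My=0$ by \eqref{eq:M}.
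\end{proof}

Multiplication by $M$ on $X$ is surjective with finite kernel, so it maps null sets to null sets. \emph{For the rest of this section we replace $Z$ by $MZ$.} No non-zero array then lies over almost any $x$, and the same holds with the coordinates exchanged.

\begin{lemma}[Barriers]\label{lem:barrier}
For every $\varepsilon>0$ and all sufficiently large integers $S$, there is a union $E\subset\T$ of at most $(pq)^{3S}$ arcs, of total length at most $\varepsilon$, with the following property. If $y$ lies over $x$ and is not small at some point $(a,0)$ with $-S\le a\le0$, then $x_{(-2S,-2S)}\in E$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:edge}, and choose $d_0$ with $\sum_{d>d_0}\Leb(B_d)\le\varepsilon/2$. Consider the set of $x$ over which some $y$ is not small at some $(a,0)$ with $-d_0\le a\le0$. It is compact and null. For some $t$, its image under $x\mapsto x_{-t\one}$ is therefore covered by a finite union $E_0$ of arcs of total length at most $\varepsilon/2$.

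Under the hypothesis of the lemma, either $x_{-t\one}\in E_0$, or $x_{(-d,0)-n_0}\in B_d$ for some $d_0<d\le S$. For large $S$, each of these values is the product of $x_{(-2S,-2S)}$ and a positive integer at most $(pq)^{2S}$. Let $E$ be the union of the corresponding preimages. Taking preimages preserves total length, and the number of arcs is $O(S2^S(pq)^{2S})$.
\end{proof}

\subsection{Windows and defects}
Let $(x,y)\in\widehat Z$ and let $P$ be a cell of one of the two coordinates. A \emph{window} of $P$ is a finite set $W$ of consecutive points in a row or a column, such that $W\cap P=\varnothing$ and $W+e_j\subseteq P$, where $e_j$ is perpendicular to that row or column. A \emph{defect} is a point of $W$ at which the \emph{other} coordinate is not small. Let $D(G)$ be the largest number of defects in a window with at most $G$ points, over all elements of $\widehat Z$, both coordinates and both directions.

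By symmetry, it is enough to study windows in \emph{standard position}: $P$ is a cell of $x$ with $c_2=0$, and $W=I\times\{-1\}$, where $I$ is an interval beginning at $1$. With $\theta$ as in Lemma~\ref{lem:cell}, put
\[
 \rho_{a,s}=x_{(a,-s)}-u(a,-s)\theta\in\T\qquad(a\ge1,\ s\ge0).
\]
Then $\rho_{a,0}=0$, $\rho_{a,1}\ne0$, $q\rho_{a,s+1}=\rho_{a,s}$ and $p\rho_{a,s}=\rho_{a+1,s}$. Moreover,
\begin{equation}\label{eq:close}
 \norm{x_{(a,-s)}-\rho_{a,s}}<\delta q^{-s}\qquad(a\in I).
\end{equation}
The order $o_s$ of $\rho_{a,s}$ divides $q^s$, does not depend on $a$, and satisfies $o_{s+1}\ge2o_s$. The sequence $a\mapsto\rho_{a,s}$ is periodic, and we extend it periodically to $a\in\Z$.

\begin{lemma}[Fresh digits]\label{lem:fresh}
There is a constant $q_0=q_0(p,q)$ with the following property. Let $0\le s'<s$, and choose $a$ uniformly in a period of $\rho_{a,s}$. Conditionally on $\rho_{a,s'}$, the law of $\rho_{a,s}$ is invariant under a subgroup of $\T$ of order at least $2^{s-s'}/q_0$. In particular, the least period lies between $2^s/q_0$ and $q^s$.
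\end{lemma}
\begin{proof}
Choose $t\ge1$ with $p^t\equiv1\pmod{q^2}$, and let $q_0$ be the largest divisor of $p^t-1$ composed of primes dividing $q$. By lifting the exponent, $p^t$ has order $o_s$ modulo $q_0o_s$. Its powers thus exhaust the classes congruent to $1$ modulo $q_0$. Hence every integer congruent to $1$ modulo $\gcd(q_0,o_s)$ is a power of $p$ modulo $o_s$.

Put $g=\gcd(q_0o_{s'},o_s)$. The group generated by $g\rho_{a,s}$ does not depend on $a$, and has order $o_s/g\ge2^{s-s'}/q_0$. By the first paragraph, translation by this group preserves the set $\{\rho_{a,s}:a\in\Z\}$, on which $\rho_{a,s}$ is uniform. The group is annihilated by $q^{s-s'}$, since $o_{s'}$ divides $g$. It therefore preserves each value of $\rho_{a,s'}=q^{s-s'}\rho_{a,s}$.
\end{proof}

\begin{proposition}[Power saving]\label{prop:power}
There is a $c\in(0,1)$ such that $D(G)=O(G^{1-c})$.
\end{proposition}
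\begin{proof}
Fix an integer $K$ with $2^K\ge(pq)^4$, and put $\varepsilon=1/(6(\nu K+1))$. Take $S$ and $E$ from Lemma~\ref{lem:barrier}, with $S$ so large that $q_0(pq)^{-S}\le\varepsilon$. Lengthen each arc of $E$ by $\delta2^{-KS}$ at both ends. The resulting union $E^+$ has total length at most $2\varepsilon$. Consider a window of $G$ points in standard position. Put $s_t=(tK+2)S$, and let $T$ be the largest integer with $q^{s_T}\le\sqrt G$.

\emph{1. A path below each defect.} If $y$ is not small at $(a,b)$, then by \eqref{eq:fat} it is not small at some $(a',b-1)$ with $a\le a'\le a+\nu$. Starting from a defect $(a,-1)$, we obtain a descending path of such points. Let $(a+d_t,-tKS)$ be its point in row $-tKS$, and put $i_t=\lceil d_t/S\rceil$ and $i_0=0$. Then $0\le i_t-i_{t-1}\le\nu K$. Apply Lemma~\ref{lem:barrier} with origin $(a+i_tS,-tKS)$. If $2S<a\le G-\nu KTS$, it gives, together with \eqref{eq:close},
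\begin{equation}\label{eq:path}
 \rho_{a+(i_t-2)S,\ s_t}\in E^+\qquad(1\le t\le T).
\end{equation}

\emph{2. Counting paths.} Fix the sequence $(i_t)$, and choose $a$ uniformly in a period of $\rho_{a,s_T}$. The $t$-th point in \eqref{eq:path} is the image of $\rho_{a,s_t}$ under a fixed automorphism of $q^{-s_t}\Z/\Z$. The earlier points are determined by $\rho_{a,s_{t-1}}$. By Lemma~\ref{lem:fresh}, the $t$-th condition has conditional probability at most
\[
 2\varepsilon+(pq)^{3S}q_02^{-KS}\le3\varepsilon.
\]
There are $(\nu K+1)^T$ sequences $(i_t)$. So the proportion of $a$ in a period for which \eqref{eq:path} holds for some sequence is at most $2^{-T}$. The period is at most $\sqrt G$, and the window therefore has at most $2^{-T}G+\sqrt G+O(\log G)$ defects. Since $T$ grows like a positive multiple of $\log G$, the result follows.
\end{proof}

\subsection{Parallel and perpendicular edges}
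A cell of $y$ which covers a long part of a window cannot end just below it, because its own lower edge must in turn be mostly covered by cells of $x$.

\begin{lemma}[Depth]\label{lem:depth}
Suppose that $L$ consecutive points of a window in standard position are not defects. Let $Q$ be the cell of $y$ containing them, and let $-h$ be the second coordinate of its corner, so that $1\le h\le\infty$. Then
\[
 L\le(D(L)+1)(\nu h+1).
\]
\end{lemma}
\begin{proof}
We may assume that $h$ is finite. The $L$ points in the same columns and in row $-h-1$ form a window of $Q$, so $x$ is small at all but at most $D(L)$ of them. If $x$ were small at $\nu h+1$ consecutive ones, beginning at $(a,-h-1)$, it would be small at $(a,-1)$ by \eqref{eq:fat}. This is impossible, as $(a,-1)$ is adjacent to $P$ and outside it.
\end{proof}

We call $h$ the \emph{depth} of $Q$. The left edge of a deep cell runs through the digits of $x$ below $P$, and leaves very few possibilities for them.

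\begin{proposition}[Few defects]\label{prop:few}
For large $G$, we have $1+D(G)\le\exp\bigl((\log G)^{1/3}\bigr)$.
\end{proposition}
\begin{proof}
Let $G$ be large, and consider a window of at most $G$ points in standard position. A \emph{long run} is a maximal interval of non-defects with at least $G^{c/2}$ points. Put $s=\lceil\log_2(q_0G)\rceil$.

\emph{1. Long runs are few.} Suppose that a long run begins at $(a+1,-1)$, with $a\ge1$, and let $Q$ be its cell. By Lemma~\ref{lem:depth} and Proposition~\ref{prop:power}, the depth of $Q$ is at least a constant times $G^{c^2/2}$, and so exceeds $s$. Since $(a,-1)$ is a defect, the corner of $Q$ has first coordinate $a+1$. The points $(a,-\sigma)$ with $1\le\sigma\le s$ thus form a vertical window of $Q$. Consequently $x$ is small at all but at most $D(s)$ of them.

Given $\rho_{a,\sigma-1}$, there are $q$ equally spaced possibilities for $\rho_{a,\sigma}$. If $x$ is small at $(a,-\sigma)$, then $\norm{\rho_{a,\sigma}}<2\delta<1/(2q)$ by \eqref{eq:close}, and at most one possibility remains. So $\rho_{a,s}$ belongs to a set of at most $(1+qs)^{D(s)}$ elements, independent of $a$. The least period of $a\mapsto\rho_{a,s}$ is at least $G$ by Lemma~\ref{lem:fresh}, so $\rho_{a,s}$ determines $a$. There are therefore at most $1+(1+qs)^{D(s)}$ long runs.

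\emph{2. A recursion.} The window has $O(G^{1-c})$ defects, and hence $O(G^{1-c/2})$ points outside the long runs. These points form at most $2+(1+qs)^{D(s)}$ windows, each with at most $G^{1-c/3}$ points. Put $f(G)=\log(1+D(G))$. Taking account of the symmetric cases, we obtain a constant $C$ such that, for large $G$,
\[
 f(G)\le C\bigl(1+D(C\log G)\bigr)\log\log G+f(G^{1-c/3}).
\]
If $D(G)=O(G^\beta)$ with $\beta>0$, iterating and summing a geometric series gives
\[
 f(G)=O\bigl((\log G)^\beta\log\log G\bigr).
\]
With $\beta=1-c$, this shows that $D(G)=O(G^{1/4})$. With $\beta=1/4$, it gives the proposition.
\end{proof}

\subsection{The face property}

\begin{proposition}\label{prop:facetwo}
The set $Z$, rescaled by $M$ as above, has the face property.
\end{proposition}
\begin{proof}
By symmetry, it suffices to consider $(x,y)\in\widehat Z$ where $x$ is non-zero and vanishes on an upper half-plane, and to prove that $y=0$. After a shift, $\{b\ge0\}$ is a cell of $x$. Every finite interval of the row $b=-1$ is then a window. For a large integer $g$, put
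\[
 L(g)=\bigl\lceil g\exp\bigl(2(\log g)^{1/3}\bigr)\bigr\rceil.
\]
By Lemma~\ref{lem:depth} and Proposition~\ref{prop:few}, a cell of $y$ containing $L(g)$ consecutive points of this row has depth greater than $2\nu g$.

\emph{1. Defects are not isolated.} We claim that, for large $g$, every defect $(a,-1)$ has another defect at a distance between $g$ and $2L(g)$. Otherwise $(a-g,-1)$ and $(a+g,-1)$ lie in cells of $y$ of depth greater than $2\nu g$. Since $p'^{\,2g}\le q'^{\,2\nu g}$, both cells contain $(a+g,-1-2\nu g)$. They coincide, and so contain $(a,-1)$ by convexity. This is a contradiction.

\emph{2. One defect forces too many.} Take $g_1$ large and put $g_{m+1}=10L(g_m)$. Every defect has at least $2^m$ defects, itself included, within distance $g_{m+1}/4$. This is clear for $m=0$. For the induction step, use the claim with $g=g_m$, and note that the neighbourhoods of radius $g_m/4$ of the two defects are disjoint and that $g_{m+1}/5+g_m/4<g_{m+1}/4$.

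If a defect exists, then $D(g_{m+1})\ge2^m$ for all $m$. On the other hand,
\[
 \log g_{m+1}\le\log g_m+3(\log g_m)^{1/3},
\]
so $\log g_m=O(m^{3/2})$. Proposition~\ref{prop:few} then gives $m\log2=O(m^{1/2})$, which is absurd.

\emph{3. Conclusion.} The whole row lies in one cell of $y$, which has $\theta=0$ and $c_1=-\infty$. Its depth exceeds $2\nu g$ for every large $g$, so $c_2=-\infty$ and $y=0$.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Absorption of cells}
In this subsection the system is admissible, $\ell\ge2$, and $Z$ is a closed invariant set with the face property.

\begin{lemma}[Finite faces]\label{lem:finiteface}
There is an $R\in\N$ with the following property. Let $z\in\widehat Z$, let $P$ be a cell of $z^i$ with corner $c$, and let $n\in\Z^k$ satisfy $n_j=c_j$. If $P$ contains every lattice point of that hyperplane within distance $R$ of $n$, then some coordinate of $z$ other than $z^i$ is small at $n-e_j$.
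\end{lemma}
\begin{proof}
The array $z^i$ is not small at $n-e_j$. If the lemma fails for every $R$, shift $n$ to $0$ and take a limit $z\in\widehat Z$. No coordinate of $z$ is small at $-e_j$. Before passing to the limit, a point $m$ of the hyperplane at distance $t\le R$ from $0$ satisfies $\norm{z^i_m}\le\delta2^{t-R}$. In the limit $z^i$ therefore vanishes on $\{n_j\ge0\}$, contrary to the face property.
\end{proof}

The \emph{$r$-core} of a cell $P$ is the set of $n$ such that $P$ contains all lattice points within distance $r$ of $n$.

\begin{lemma}[Absorption]\label{lem:absorb}
There is an integer $r\ge1$ such that the following hold for every $z\in\widehat Z$ and every cell $P$ of $z^i$, with parameters $c$ and $\theta$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\theta=0$ and $c_j$ is finite, another coordinate has a cell with parameters $c',\theta'$ such that $\theta'=0$, $c_j'<c_j$ and $c'\le c+r\one$.
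\item If $P$ is bounded and its $r$-core is not empty, another coordinate has a cell which contains this core and whose corner satisfies $c_1'<c_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $r_1=R+3$, $r=(\nu+2)(r_1+1)$ and $\Pi=\Pi_i$. When $c_j$ is finite, set
\[
 F_j=\{m\in\Z^k:\ m_j=c_j-1,\quad m_{j'}\ge c_{j'}+r_1\ (j'\ne j),\quad m+r_1\one\in P\}.
\]

\emph{1. A non-empty set $F_j$ lies in a single cell $Q_j$ of another coordinate.} For $k=2$, the set $F_j$ is an interval, and the other coordinate is small on it by Lemma~\ref{lem:finiteface}.

In type (II), take a non-empty finite set $F\subseteq F_j$. Choose real numbers $\gamma_{j'}\ge c_{j'}+R+1$ and $\Gamma>0$, with $\Gamma\Pi^{R+1}|\theta|\le\delta$, such that every $m\in F$ satisfies $m_{j'}\ge\gamma_{j'}+1$ and $u_i(m)\le\Gamma\Pi^{-2}$. Consider the $(k-1)$-dimensional simplex
\[
 \Omega=\{t\in\R^k:\ t_j=c_j,\quad t_{j'}\ge\gamma_{j'}\ (j'\ne j),\quad u_i(t)\le\Gamma\}.
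\]
Lemma~\ref{lem:finiteface} applies to each lattice point $n$ of its hyperplane within distance $1/2$ of $\Omega$. Colour $n$ by an index $i'\ne i$ such that $z^{i'}$ is small at $n-e_j$. There are at most $k-1$ colours. By Lemma~\ref{lem:kkm}, some $z^{i'}$ has a cell with $c'_j<c_j$ and $c'_{j'}\le\gamma_{j'}+1$, containing a point where $u_i\ge\Gamma\Pi^{-2}$. As $u_{i'}$ is a positive power of $u_i$, this cell contains $F$. A given point lies in at most one cell of each coordinate, so one cell contains all of $F_j$.

Part (i) follows: when $\theta=0$, the set $F_j$ is stable under addition of $e_{j'}$ for $j'\ne j$, which forces $\theta'=0$.

\emph{2. Bounded cells.} Under the hypotheses of (ii), $c+r\one\in P$ and each $F_j$ is non-empty. Put $\Gamma_0=\delta/(|\theta|\Pi^{r_1+1})$. Every point $n$ of the $r$-core satisfies $n\ge c+r\one$ and $u_i(n)<\Gamma_0$. Moving from the least point of $F_j$ as far as possible in a direction $e_{j'}$, $j'\ne j$, we reach a point $m^{(j)}\in F_j$ with $u_i(m^{(j)})\ge\Gamma_0$.

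In type (II), it follows at once that $Q_1$ contains the core. In type (I), both $Q_1$ and $Q_2$ contain $c+r_1\one$, by \eqref{eq:fat} and the choice of $r$, so they are equal. This cell contains $c-\one$, $m^{(1)}$ and $m^{(2)}$. The triangle with these vertices contains $\{t\ge c-\one:u_i(t)\le\Gamma_0\}$, and hence the core. In both types, the corner of $Q_1$ satisfies $c_1'<c_1$.
\end{proof}

\begin{proposition}\label{prop:global}
There is an $M'\ge1$ such that every $z\in\widehat Z$ has a coordinate annihilated by $M'$.
\end{proposition}
\begin{proof}
Let $V$ be the open arc of points $1/\Pi_1+\eta$ with $0<\eta<\delta\Pi_1^{-2\ell r-1}$. The points of $\T$ whose orbit under the first row avoids $V$ form a proper closed invariant set. By Furstenberg's theorem, some $M'\ge1$ annihilates it. Let $z\in\widehat Z$ have no zero coordinate. We show that $M'z^1=0$.

\emph{1. No cell has $\theta=0$.} The coordinates of $z$ have at most $\ell$ such cells in all. If there is one, choose one whose corner has as many infinite entries as possible. Some entry $c_j$ is finite, since no coordinate of $z$ vanishes. Apply Lemma~\ref{lem:absorb}\,(i) repeatedly with this $j$. Infinite entries are retained, so by maximality the $j$-th entry stays finite. It decreases strictly, which gives infinitely many such cells, a contradiction.

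There are finitely many unbounded cells, and each now has $\theta\ne0$. Their union therefore meets every orthant $n+\N^k$ in a finite set.

\emph{2. Every point $o$ of the $\ell r$-core of a cell lies in some unbounded cell.} Otherwise we could apply Lemma~\ref{lem:absorb}\,(ii) $\ell$ times in succession. After $t$ applications, $o$ lies in the $(\ell-t)r$-core of the new cell, which is again bounded. We would obtain $\ell+1$ cells containing $o$, with distinct corners. Two of them would belong to the same coordinate, which is impossible.

\emph{3. Conclusion.} Suppose that $z^1_m\in V$. Then $z^1$ is small on the cube between $m+\one$ and $m+(2\ell r+1)\one$. By Step 2, the point $m+(\ell r+1)\one$ lies in an unbounded cell. By Step 1, each orthant contains only finitely many such $m$.

Let $w=z^1_n$. The limit points of $u_1(m)w$, as $m\to\infty$ in $\N^k$, form an invariant set which misses $V$. They are thus annihilated by $M'$. By Furstenberg's theorem, $w$ is rational. The sequences $p_{11}^aw$ and $p_{12}^aw$ are then eventually periodic, so their terms are limit points for large $a$. Hence $M'p_{11}^aw=M'p_{12}^aw=0$, and $M'w=0$ by coprimality.
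\end{proof}

\subsection{The theorem}

\begin{theorem}[Main theorem]\label{thm:main}
Every admissible system is rigid. In particular, every point of $\T^\ell$ with irrational coordinates has a dense orbit.
\end{theorem}
\begin{proof}
We use induction on $\ell$, the case $\ell=1$ being Furstenberg's theorem. Let $\ell\ge2$, let $Z$ be proper, closed and invariant, and choose $M$ as in \eqref{eq:M}. The set $MZ$ has the face property, by Proposition~\ref{prop:facetwo} if $k=2$ and by Proposition~\ref{prop:facethree} if $k\ge3$. By Proposition~\ref{prop:global}, every element of $\widehat Z$ has a coordinate annihilated by $MM'$. Proposition~\ref{prop:reduction} gives rigidity. For the last assertion, take $Z$ to be the orbit closure.
\end{proof}

Type (I) gives Theorem~A, and type (II) gives the density statement of Theorem~B.

\subsection{The limits of the theorem}\label{ssec:sharp}
As in \cite[Theorem~2]{Mau}, we let the coordinates take turns at being close to $0$.

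\begin{proposition}\label{prop:sharp}
Let $p_{ij}\ge2$ be arbitrary integers, with $\ell$ rows and $k$ columns. There is a point with irrational coordinates and a non-dense orbit in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $\ell\ge k+1$;
\item $\ell=2$, and the entries of each row have a common prime factor.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We may assume that $\ell=k+1$. Put $\Pi=\max_i\Pi_i$, choose an integer $B$ with $2^B>\Pi$, and set $N_t=B^t$. For $t\ge1$, let $i(t)\equiv t\pmod{k+1}$ be a row and $j(t)\equiv t\pmod k$ a column. Put $r_t=0$ for $t\le0$. For $t\ge1$, let $r_t$ be the least integer multiple of $p_{i(t)j(t)}^{-N_t}$ greater than $r_{t-k-1}$. Let $x_i$ be the limit of $r_t$ along $i(t)=i$. Then
\[
 0<x_{i(t)}-r_t\le2^{1-N_{t+k+1}}.
\]
The denominator of $r_t$ is at most $\Pi^{N_t}$, so each $x_i$ is irrational.

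Let $n\in\N^k$ have largest entry $n_j\in[N_T,N_{T+1})$, with $T\ge k$. Choose $t$ with $T-k<t\le T$ and $j(t)=j$, and put $i=i(t)$. Then $u_i(n)r_t$ is an integer, and
\[
 \norm{u_i(n)x_i}\le\Pi^{N_{T+1}}2^{1-N_{T+2}}.
\]
This tends to $0$ with $T$. Every accumulation point of the orbit thus has a zero coordinate.

(ii) Carry out the same construction with a single column, consisting of the two common primes, and with $\Pi$ still defined by the original matrix. If $\sum_jn_j\in[N_T,N_{T+1})$ and $i=i(T)$, then $u_i(n)r_T$ is an integer and the same estimate holds.
\end{proof}

Part (i) completes the proof of Theorem~B. Part (ii) applies, for example, to $(sx,s^2y)$ with $s=6^a10^b$.

\section{Further results and questions}\label{sec:further}

\subsection{Invertible systems}
For the actions on solenoids, the theorem describes all closed invariant sets. In particular, the product of two distinct actions of rank two has none of the exceptional orbits found in \cite{LW} for the square of a Cartan action.

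\begin{corollary}
For an admissible system, every closed shift-invariant subset of $\prod_iX_i$ is a finite union of sets $\{\zeta\}\times\prod_{i\notin I}X_i$, where $I$ is a set of rows and $\zeta\in\prod_{i\in I}X_i$ is torsion.
\end{corollary}
\begin{proof}
Let $\mathcal Z$ be such a subset, other than the whole group. It misses a basic open set, so by shift invariance $Z=\{z_0:z\in\mathcal Z\}$ is proper. As $\mathcal Z\subseteq\widehat Z$, it is the union of its fibres over finitely many torsion elements of the groups $X_i$. Each fibre is invariant under some $N\Z^k$. Restriction to $N\Z^k$ identifies $X_i$ with the corresponding group for the entries $p_{ij}^N$, and we conclude by induction on $\ell$.
\end{proof}

\subsection{Rational points and polynomials}

\begin{corollary}
\textup{(i)} For an admissible system and $\varepsilon>0$, there is an $M\ge1$ such that the orbit of $w\in\T^\ell$ is $\varepsilon$-dense whenever no coordinate of $Mw$ vanishes.

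\textup{(ii)} Let $\Sigma$ be as in Theorem~B. Let $F_1,\dots,F_m\in\Z[t]$ have degree at most $k$, and suppose that $1,F_1,\dots,F_m$ are linearly independent. For every irrational $x$, the points $(F_1(s)x,\dots,F_m(s)x)$, $s\in\Sigma$, are dense in $\T^m$.
\end{corollary}
\begin{proof}
(i) Cover $\T^\ell$ by finitely many open balls of radius $\varepsilon/2$. The points whose orbit avoids a given ball form a proper closed invariant set, to which Theorem~\ref{thm:main} applies.

(ii) These points are the images of $(sx,\dots,s^kx)$ under a surjective affine map $\T^k\to\T^m$.
\end{proof}

\subsection{Other systems}
Section~\ref{sec:two} needs the cells of both coordinates to have horizontal and vertical edges, which comes from the coprimality of both pairs. Proposition~\ref{prop:sharp}\,(ii) needs both pairs to have a common factor.

\begin{question}
Does Theorem~A hold when $p,q$ are coprime and $p',q'$ are only multiplicatively independent?
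\end{question}

For $k\ge3$, Lemma~\ref{lem:absorb} uses that the slanted faces of all cells are parallel.

\begin{question}
Is every system with $\ell\le k$ rigid, provided that the entries of each column are distinct?
\end{question}

\end{document}
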